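\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof. }}{{\hfill$\Box$}\par\vskip2\parsep}
\newenvironment{pfof}[1]{\par\vskip2\parsep\noindent{\sc Proof of\ #1. }}{{\hfill$\Box$}\par\vskip2\parsep}
\newcommand{\py}{\mathbf{P}}
\newcommand{\ey}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dof}{\bf\boldmath}
\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{(\roman{mycount})}{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\title{Stable Matchings and Packings from Poisson Processes in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\dof stable matching} of a Poisson process is obtained by repeatedly matching and removing mutually closest points. We find the critical exponent of its edge lengths in hyperbolic space of every dimension, both for one color and for two. If balls of radius $r$ have volume of order $e^{hr}$, then the typical edge length $X$ satisfies $\ey e^{aX}<\infty$ if and only if $a<h$. The main step applies to every deterministic isometry-invariant construction from a Poisson process. The largest intensity of an $r$-separated set obtainable in this way is of order $re^{-hr}$, whereas volume considerations allow $e^{-hr/2}$. Up to a power of $r$, the same bound holds for the sparser of two sets at distance $r$ from each other.
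\end{abstract}

\section{Introduction}

Let $\Lambda$ be hyperbolic space of dimension $d\geq2$, or more generally any rank one symmetric space of non-compact type. Fix an origin $o$, write $B(x,r)$ for the open ball, and let $V(r)$ be its volume. There is a constant $h>0$ such that $V(r)$ is of order $e^{hr}$ for $r\geq1$. In real hyperbolic space of curvature $-1$ we have $h=d-1$.

Let $M$ be a Poisson process on $\Lambda$ of intensity $\lambda>0$. In the {\dof one-color} model, any two points of $M$ are {\dof compatible}. In the {\dof two-color} model, the points are colored red or blue by fair coin tosses, and two points are compatible if their colors differ. Match and remove every compatible pair in which each point is the closest compatible point to the other, and iterate. Almost surely this matches all the points, and the result is called the {\dof stable matching}. Let $X$ be the distance from $o$ to its partner under the Palm measure $\py^*$, that is, after a point is added at $o$.

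\begin{thm}\label{stable}
For the stable matching in $\Lambda$, there is $C=C(\Lambda,\lambda)$ such that the following hold for all $r\geq1$.
\begin{mylist}
\item In the one-color model, $\py^*(X>r)\leq Cr\,e^{-hr}$.
\item In the two-color model, $\py^*(X>r)\leq Cr^{21}e^{-hr}$.
\item In both models, $\ey^*e^{hX}=\infty$.
\end{mylist}
In particular, in both models $\ey^*V(X)^\alpha$ is finite if and only if $\alpha<1$.
\end{thm}

Holroyd and Peres \cite{hp} used the one-color procedure to construct matchings in non-amenable spaces, and asked for the tail behavior of its edge lengths. Theorem \ref{stable} determines the exponent in hyperbolic space. It does not determine the polynomial correction, and its lower bound concerns a moment rather than each individual $r$.

In $\mathbb{R}^d$, the one-color exponent was found by Holroyd, Pemantle, Peres and Schramm \cite{hpps}. Points whose edges are longer than $r$ are more than $r$ apart, so $\py^*(X>r)\leq C/V(r/2)$, and this is of the right order because $V(r/2)$ is comparable to $V(r)$. In hyperbolic space the same argument gives only $e^{-hr/2}$. For two colors the argument is not available in any space, since points of one color may be close together. The bounds of \cite{hpps} leave a wide gap in that case for $d\geq2$. The exponent in Theorem \ref{stable} is the mean-field one, which appears on the Poisson-weighted infinite tree; see \cite{hmp}. Matchings designed to have short edges can do far better in non-amenable settings; see Spinka and Yakir \cite{sy}.

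Our upper bounds use only the definition of stability and the fact that the matching is a function of a Poisson process. A {\dof Poisson factor} is a locally finite subset of $\Lambda$ obtained from a marked Poisson process by a deterministic isometry-equivariant rule. (The precise definition is given below.) The rule may have unbounded range. A set is {\dof $r$-separated} if any two of its points are at distance at least $r$.

\begin{thm}\label{pack}
There are $c,C\in(0,\infty)$, depending only on $\Lambda$, such that for all sufficiently large $r$:
\begin{mylist}
\item every $r$-separated Poisson factor has intensity at most $Cre^{-hr}$;
\item some $r$-separated Poisson factor has intensity at least $cre^{-hr}$.
\end{mylist}
\end{thm}

\begin{thm}\label{two}
The following holds for all sufficiently large $r$. If $A$ and $A'$ are factors of the same Poisson process, and almost surely $d(a,a')\geq r$ for all $a\in A$ and $a'\in A'$, then
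$$\min\big\{\py(A\cap B(o,1)\neq\emptyset),\ \py(A'\cap B(o,1)\neq\emptyset)\big\}\leq r^{20}e^{-hr}.$$
\end{thm}

Invariance alone is not enough for these results. In the hyperbolic plane, take the tiling by equilateral triangles with $n$ triangles at each vertex, in a uniformly random position. Its vertices form an invariant $r$-separated process, with $r=2\log n+O(1)$ and intensity of order $e^{-r/2}$. Thus invariant packings of large discs can cover a fixed fraction of the plane, while by Theorem \ref{pack} the fraction covered by a Poisson factor is exponentially small in the radius. See \cite{br} for invariant packings.

The closest results to Theorem \ref{pack}(i) concern factors of i.i.d.\ on regular trees, where counting arguments in random regular graphs are available; see \cite{rv}, and \cite{af} for separated sets in random graphs. The sharp bounds on the correlation and the mutual information of two sites at distance $r$ in a tree \cite{bsv,gh} decay like the inverse square root of the volume. Applied to separated sets, they do not improve on the packing bound.

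We instead compare two large sectors which face each other across the origin, at distance $r/2$ on either side. We reveal the Poisson points in random order and record where the information about an event is found. This idea is due to Cs\'oka, Harangi and Vir\'ag \cite{chv} in the discrete setting, and related ``entropy supports'' have been used by Fr\k{a}czyk to study sparse factors of i.i.d. The underlying Poisson calculus is that of Wu \cite{wu}. Hyperbolicity will imply that the total information which a whole sector draws from the far side of the origin is, up to a constant, no more than the entropy of a single site. Two sectors which are so nearly independent cannot exclude each other unless both are almost always empty.

The proof of Theorem \ref{pack}(ii) adapts an argument of Shearer \cite{shearer}, and that of Theorem \ref{stable}(iii) adapts one from \cite{hpps}. Section \ref{secinfo} contains the information inequalities. Theorems \ref{pack}, \ref{two} and \ref{stable} are then proved, in that order, in Sections \ref{secpack}, \ref{sectwo} and \ref{secstable}.

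\vspace{\parsep}
{\noindent\bf Formal definition of a Poisson factor.}
Let $\Gamma$ be the isometry group of $\Lambda$. Let $S$ be a standard Borel space of marks, equipped with a finite measure, and let $\Pi$ be a Poisson process on $\Lambda\times S$ with the product intensity, which we denote by $du$. The group $\Gamma$ acts on the first coordinate. A {\dof Poisson factor} is a locally finite set $A(\Pi)\subseteq\Lambda$, where the map $A$ is measurable, is defined on an invariant set of full probability, and satisfies $A(g\Pi)=gA(\Pi)$ for all $g\in\Gamma$. For an event $E$ we write $gE=\{g^{-1}\Pi\in E\}$. Unless stated otherwise, $c$ and $C$ denote constants in $(0,\infty)$ which depend only on $\Lambda$ and may change from line to line.

\section{Information}\label{secinfo}

Give the points of $\Pi$ independent uniform arrival times in $[0,1]$, and let $\Pi_\tau$ consist of those which have arrived by time $\tau$. For a bounded measurable function $f$ of $\Pi$ and for $u\in\Lambda\times S$, put
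$$f_\tau=\ey[f(\Pi)\mid\Pi_\tau],\qquad f^u_\tau=\ey[f(\Pi+\delta_u)\mid\Pi_\tau].$$
For a smooth function $\Psi$ on a subset of $\mathbb{R}^k$, put
$$\Delta_\Psi(w,w')=\Psi(w')-\Psi(w)-\nabla\Psi(w)\cdot(w'-w).$$

\begin{lemma}\label{ito}
Suppose that $f$ takes values in a compact convex subset of $\mathbb{R}^k$, and that $\Psi$ is smooth on a neighborhood of this set. Then
$$\ey\Psi(f)-\Psi(\ey f)=\int_0^1\!\!\int\ey\,\Delta_\Psi(f_\tau,f_\tau^u)\,du\,d\tau .$$
\end{lemma}

\begin{pf}
The martingale representation theorem for Poisson processes \cite{lp} states that $f_\tau-\ey f$ is the stochastic integral up to time $\tau$ of (the predictable version of) $f^u_\sigma-f_\sigma$ against the compensated process of points and arrival times. In particular, $\int\!\!\int\ey|f^u_\tau-f_\tau|^2\,du\,d\tau$ is finite. Apply It\^o's formula to $\Psi(f_\tau)$. Since $\Psi$ is Lipschitz, the stochastic integral term is a square-integrable martingale. The remaining term is the integral of $\Delta_\Psi$, which converges absolutely because $\Psi$ has bounded second derivatives. Now take expectations.
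\end{pf}

For bounded $f\geq0$, the {\dof information measure} of $f$ is the measure on $\Lambda$ given by
$$I_f(T)=\int_0^1\!\!\int_{T\times S}\ey\Big(\sqrt{f_\tau^u}-\sqrt{f_\tau}\Big)^2du\,d\tau .$$
We write $I_E$ when $f=\ind_E$. Clearly $I_{af}=aI_f$ for constants $a\geq 0$, and $I_{gE}(T)=I_E(g^{-1}T)$ for $g\in\Gamma$. Let $H(p)=p\log(1/p)$.

\begin{lemma}\label{basic}\
\begin{mylist}
\item For every event $E$ we have $I_E(\Lambda)\leq H(\py(E))$.
\item If $f=\int\ind_{E_\alpha}\,d\alpha$ for a measurable family of events and a finite measure $d\alpha$, then $I_f\leq\int I_{E_\alpha}\,d\alpha$.
\end{mylist}
\end{lemma}

\begin{pf}
For (i), use Lemma \ref{ito} with $\Psi(a)=(a+\epsilon)\log(a+\epsilon)$ and the inequality $b\log(b/a)-b+a\geq(\sqrt b-\sqrt a)^2$. Then let $\epsilon\to0$ and use Fatou's lemma. For (ii), conditional expectation is linear, and the Cauchy--Schwarz inequality gives $\big(\sqrt{\int b}-\sqrt{\int a}\big)^2\leq\int(\sqrt b-\sqrt a)^2$ for non-negative functions $a,b$.
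\end{pf}

The next two lemmas concern functions whose information lies mostly in complementary regions. The first says that they cannot exclude each other, and the second that one cannot force the other to be large.

\begin{lemma}\label{exclude}
Let $f,f'$ take values in $[0,1]$ and satisfy $ff'=0$ almost surely. For every Borel set $T\subseteq\Lambda$,
$$\ey f\cdot\ey f'\leq50\big(I_f(T^c)+I_{f'}(T)\big).$$
\end{lemma}

\begin{pf}
Let $\Psi(a,b)=ab(1+a+b)$. For two points $(a,b)$ and $(a',b')=(a+x,b+y)$ of $[0,1]^2$, expanding gives
$$\Delta_\Psi=(1+2a+2b)xy+b'x^2+a'y^2\geq-5|xy|+a'y^2 .$$
Let $m=\max(a,a')$. If $m=0$ then $\Delta_\Psi\geq0$, so assume $m>0$. If $a'\geq m/2$, then
$$5|xy|-a'y^2\leq\frac{25x^2}{4a'}\leq\frac{25x^2}{2m}.$$
Otherwise $|x|>m/2$, and $5|xy|\leq5|x|\leq10x^2/m$. Since
\begin{equation}\label{hell}
x^2\leq4m(\sqrt{a'}-\sqrt a)^2,
\end{equation}
in both cases $\Delta_\Psi\geq-50(\sqrt{a'}-\sqrt a)^2$. By symmetry, also $\Delta_\Psi\geq-50(\sqrt{b'}-\sqrt b)^2$.

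Apply Lemma \ref{ito} to $(f,f')$, using the first bound when $u\in T^c\times S$ and the second when $u\in T\times S$. The result follows because $\Psi(f,f')=0$ and $\Psi(\ey f,\ey f')\geq\ey f\cdot\ey f'$.
\end{pf}

\begin{lemma}\label{force}
Let $E$ be an event of probability $p$, and let $f\geq0$ be bounded. For every Borel set $T\subseteq\Lambda$,
$$\tfrac12\,\py(E\cap\{f\geq1\})\leq p\big(\ey f+\tfrac1{20}\big)+8I_E(T)+5I_f(T^c).$$
\end{lemma}

\begin{pf}
Let $\Psi(a,b)=ab/(1+b)-a^2/20$ for $a\in[0,1]$ and $b\geq0$. With $x,y,m$ as in the last proof, put
$$z=\frac{b'}{1+b'}-\frac b{1+b}=\frac{y}{(1+b)(1+b')}.$$
Then $|z|\leq1$ and $z^2\leq(\sqrt{b'}-\sqrt b)^2$, and a direct calculation gives
$$\Delta_\Psi=xz-a(1+b')z^2-x^2/20 .$$
On the one hand, $\Delta_\Psi\leq xz-x^2/20\leq5z^2\leq5(\sqrt{b'}-\sqrt b)^2$. On the other hand, $\Delta_\Psi\leq xz-az^2$. For $m>0$ this is at most $x^2/(2m)$ if $a\geq m/2$, and at most $|x|\leq2x^2/m$ if $a<m/2$. So by (\ref{hell}), $\Delta_\Psi\leq8(\sqrt{a'}-\sqrt a)^2$.

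Apply Lemma \ref{ito} to $(\ind_E,f)$, using the last bound over $T$ and the first over $T^c$. It remains to note that $\ey\Psi(\ind_E,f)\geq\frac12\py(E\cap\{f\geq1\})-p/20$ and $\Psi(p,\ey f)\leq p\,\ey f$.
\end{pf}

\section{Packings}\label{secpack}

We use the following standard properties of $\Lambda$; see \cite{bh,helgason}. Geodesics are unique and extend indefinitely. The sphere of radius $s\geq1/2$ has area between $ce^{hs}$ and $Ce^{hs}$. The group $\Gamma$ is transitive and unimodular, and the stabilizer $K$ of $o$ is compact and acts transitively on each sphere about $o$. Finally, $\Lambda$ is Gromov hyperbolic. To state this, let
$$(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big),$$
and abbreviate $(x|y)=(x|y)_o$ and $|x|=d(o,x)$. For $0\leq s\leq|x|$, let $x_s$ be the point at distance $s$ from $o$ on the geodesic to $x$. There is a constant $\kappa>0$ such that
\begin{gather}
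(x|z)\geq\min\{(x|y),(y|z)\}-\kappa,\label{hyp}\\
d(x_s,y_s)\leq\kappa\quad\text{whenever }0\leq s\leq(x|y).\label{thin}
\end{gather}
Note also that $(x|y)_w$ is $1$-Lipschitz in $x$, and that
\begin{equation}\label{flip}
(x|y)+(o|y)_x=|x|.
\end{equation}

For $1\leq s\leq|v|$, define the {\dof cone}
$$Q(v,s)=\{x:|x|\geq s,\ d(x_s,v_s)\leq1\}.$$
By the triangle inequality, $(x|v)\geq s-\frac12$ for all $x\in Q(v,s)$. Let $k$ be a uniformly random element of $K$. For $|x|\geq s$, the probability $\theta(s)=\py(kx\in Q(v,s))$ depends only on $s$.

\begin{lemma}\label{angle}
We have $ce^{-hs}\leq\theta(s)\leq Ce^{-hs}$ for $s\geq1$. Moreover, for all $x,v\in\Lambda$ and all real $s$,
$$\py\big((kx|v)\geq s\big)\leq Ce^{-hs}.$$
\end{lemma}

\begin{pf}
The second claim is trivial for $s<1$, so let $s\geq1$. Let $\theta_R$ be the proportion of the sphere of radius $s$ which is within distance $R$ of $v_s$. The points $y$ with $s\leq|y|\leq s+1$ and $d(y_s,v_s)\leq R$ have total volume $\theta_R\,(V(s+1)-V(s))$, and they are within distance $R+1$ of $v_s$. So $\theta_R\leq CV(R+1)e^{-hs}$. This gives both upper bounds, the second by (\ref{thin}). For the lower bound, the ray from $o$ through any point of $B(v_s,\frac12)$ meets the sphere within distance $1$ of $v_s$. Hence $\theta_1\,(V(s+\frac12)-V(s-\frac12))\geq V(\frac12)$.
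\end{pf}

Normalize the Haar measure $|\cdot|$ on $\Gamma$ so that $|\{g:go\in Y\}|=\vol(Y)$ for $Y\subseteq\Lambda$. It is invariant under inversion. Replacing $g$ by $kg$ fixes $g^{-1}o$ and rotates $go$. Therefore, for $Y\subseteq\{x:|x|\geq s\}$,
\begin{equation}\label{haar}
|\{g:go\in Q(v,s),\ g^{-1}o\in Y\}|=|\{g:go\in Y,\ g^{-1}o\in Q(v,s)\}|=\theta(s)\vol(Y).
\end{equation}

We now define the two sectors. Let $r$ be large and let $t=r/2-2$. Let $v_+,v_-$ be the points at distance $r$ from $o$ in the two directions along a geodesic, so that $(v_+|v_-)=0$. For parameters $s,s'\in[2\kappa+2,\,t-1]$, put
$$\G_\pm=\big\{g\in\Gamma:\ t-1\leq|go|\leq t,\quad go\in Q(v_\pm,s'),\quad g^{-1}o\in Q(v_+,s)\big\}.$$
We think of $g$ as an observer located at $go$. The last condition prescribes the approximate direction in which the observer sees $o$; it will matter only in Section \ref{sectwo}. By (\ref{haar}) and Lemma \ref{angle},
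\begin{equation}\label{size}
ce^{h(t-s-s')}\leq|\G_\pm|\leq Ce^{h(t-s-s')}.
\end{equation}

Divide $\Lambda$ into $T=\{u:(u|v_+)\geq(u|v_-)\}$ and its complement. We claim that
\begin{equation}\label{sides}
(x|u)\leq2\kappa\quad\text{if $x\in Q(v_+,s')$, $u\notin T$, or if $x\in Q(v_-,s')$, $u\in T$.}
\end{equation}
Indeed, by (\ref{hyp}), the smaller of $(u|v_+)$ and $(u|v_-)$ is at most $\kappa$. In the first case this gives $(u|v_+)\leq\kappa$, while $(x|v_+)>2\kappa$, so (\ref{hyp}) gives $(x|u)\leq2\kappa$. The second case is the same. The first observation also shows that $Q(v_-,s')$ is disjoint from $T$. Hence
\begin{equation}\label{far}
d(go,g'o)\geq2t-2-4\kappa\qquad\text{for all }g\in\G_+,\ g'\in\G_-.
\end{equation}

The following lemma is the key to both upper bounds.

\begin{lemma}\label{key}
Let $E_+,E_-$ be events with probabilities $p_+,p_-$, and let
$$f_\pm=\int_{\G_\pm}\ind_{gE_\pm}\,dg .$$
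Suppose that almost surely $f_+f_-=0$ and $f_+,f_-\leq Z$, for a constant $Z>0$. Then
$$p_+p_-e^{hr}\leq CZe^{h(2s+s')}\big(H(p_+)+H(p_-)\big).$$
\end{lemma}

\begin{pf}
By Lemma \ref{basic}(ii) and Fubini's theorem,
$$I_{f_+}(T^c)\leq\int_{\G_+}I_{E_+}(g^{-1}T^c)\,dg=\int_\Lambda\big|\{g\in\G_+:gu\notin T\}\big|\,I_{E_+}(du).$$
Fix $u$, and suppose that $g\in\G_+$ and $gu\notin T$. By (\ref{sides}) we have $(go|gu)\leq2\kappa$, so by (\ref{flip}),
$$(g^{-1}o|u)=(o|gu)_{go}\geq t_0:=t-1-2\kappa .$$
Since $|g^{-1}o|\leq t$, it follows from (\ref{thin}) that $g^{-1}o$ is within distance $3\kappa+1$ of the point $u_{t_0}$, which does not depend on $g$. By (\ref{haar}), the set of such $g$ has measure at most $\theta(s')V(3\kappa+1)$. So Lemma \ref{basic}(i) gives
$$I_{f_+}(T^c)\leq Ce^{-hs'}H(p_+).$$
In the same way, $I_{f_-}(T)\leq Ce^{-hs'}H(p_-)$. Lemma \ref{exclude}, applied to $f_+/Z$ and $f_-/Z$, now yields
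$$\frac{p_+|\G_+|\cdot p_-|\G_-|}{Z^2}\leq\frac{Ce^{-hs'}\big(H(p_+)+H(p_-)\big)}{Z},$$
and the lemma follows from (\ref{size}).
\end{pf}

\begin{pfof}{Theorem \ref{pack}(i)}
Let $A$ be an $r$-separated Poisson factor. Take $s=s'=2\kappa+2$, and let both $E_+$ and $E_-$ be the event that $A$ meets $B(o,1)$. Its probability $p$ is $V(1)$ times the intensity of $A$, and we may assume $p\geq e^{-hr}$.

The ball $B(o,t+1)$ has diameter less than $r$, so it contains at most one point of $A$. Hence $f_\pm\leq V(1)$. By (\ref{far}), this point cannot be within distance $1$ of both sectors, so $f_+f_-=0$. Lemma \ref{key} gives $pe^{hr}\leq C\log(1/p)\leq Chr$.
\end{pfof}

\begin{pfof}{Theorem \ref{pack}(ii)}
Take a Poisson process of intensity $\mu=e^{-9hr/10}$, and join points at distance less than $r$. The mean degree is $\mu V(r)$, which is of order $e^{hr/10}$. If $|y|\geq i$, $|z|\geq j$ and $d(y,z)<r$, then $(y|z)\geq(i+j-r)/2$. So by Lemma \ref{angle}, the expected number of triangles at a typical point is at most
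$$C\mu^2\sum_{0\leq i,j\leq r}e^{h(i+j)}e^{-h(i+j-r)/2}\leq C\mu^2e^{3hr/2},$$
which tends to $0$. Delete every point which lies in a triangle. For large $r$, the remaining vertices have intensity at least $\mu/2$ and mean degree at most $D=2\mu V(r)$.

Give the vertices independent exponential clocks of rate $1$. When the clock of a vertex rings, if the vertex is still present, put it in $A$ and remove it together with its neighbors. The expected number of self-avoiding paths with $k$ steps from a typical vertex along which the ringing times decrease is at most $(\mu V(r))^k/k!$. So this process is well defined, and $A$ is an $r$-separated Poisson factor.

At time $\tau$, let $n(\tau)$ be the intensity of present vertices and let $m(\tau)$ be the intensity of ordered adjacent pairs of them. Measure degrees in the present graph. A vertex $v$ is removed at rate $1+\deg v$. Since there are no triangles, an edge $\{v,w\}$ is removed at rate $\deg v+\deg w$. By the mass transport principle (which holds since $\Gamma$ is unimodular) and the Cauchy--Schwarz inequality,
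$$n'=-(n+m),\qquad m'\leq-2m^2/n .$$
Hence $q=m/n$ satisfies $q'\leq q-q^2$ and $q(0)\leq D$. For $\tau\leq1$ this gives
$$q(\tau)\leq\frac{e^\tau}{e^\tau-1+1/D}\leq\frac1{\tau+1/D}+2 .$$
Since $n'/n=-(1+q)$, we obtain $n(\tau)\geq\frac\mu2e^{-3}/(1+D\tau)$. The intensity of $A$ is therefore at least
$$\int_0^1n(\tau)\,d\tau\geq\frac{c\mu\log(1+D)}D\geq cre^{-hr}.$$
\end{pfof}

\section{Pairs of Factors}\label{sectwo}

In Theorem \ref{two}, a sector may contain many points of $A$, so there is no useful bound $Z$ for the events of the last section. We will count a point only if it sees no other point of $A$ in a thin cone pointing towards the origin, up to a distance slightly less than $r$. Lemma \ref{force} shows that most points qualify.

\begin{pfof}{Theorem \ref{two}}
Let $r$ be large, and define $\delta,s,s'$ by
$$\delta=r^{20}e^{-hr},\qquad e^{hs}=r^5,\qquad e^{hs'}=r^8 .$$
Suppose that both probabilities in the theorem exceed $\delta$. We may assume that both equal $\delta$. To arrange this, keep only those points of $A$ which are within distance $1$ of an independent Poisson process. As the intensity of that process increases from $0$ to $\infty$, the probability of meeting $B(o,1)$ increases continuously from $0$ to its original value. Do the same for $A'$, and incorporate the two new processes into $\Pi$ by enlarging the mark space. Note that $H(\delta)\leq hr\delta$.

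Write $v=v_+$ and $R=2(t-s')+2$, and let
$$D=\{x:\ |x|\leq R,\ (x|v)\geq s-\kappa-\tfrac12\}.$$
Define
$$E_+=\{A\cap B(o,1)\neq\emptyset,\ A\cap D=\emptyset\},$$
and define $E_-$ in the same way with $A'$ in place of $A$.

First we claim that
\begin{equation}\label{most}
\delta/2\leq\py(E_\pm)\leq\delta .
\end{equation}
It suffices to treat $E_+$. Let $F_x$ be the event that $A$ meets $B(x,1)$. Let $D^+$ be the $1$-neighborhood of $D$, and put
$$f=\frac1{V(1)}\int_{D^+}\ind_{F_x}\,dx .$$
If $A$ meets $D$ then $f\geq1$. Every $x\in D^+$ has $|x|\leq R+1$ and $(x|v)\geq s-\kappa-\frac32$. By Lemma \ref{angle},
\begin{equation}\label{layer}
\vol\{x\in D^+:j\leq|x|<j+1\}\leq Ce^{h(j-s)}\qquad(j\geq0).
\end{equation}
Summing over $j$ gives $\ey f\leq C\delta e^{h(r-2s'-s)}=C/r$.

Let $U=\{u:(u|v)\geq s/2\}$. The measure $I_{F_x}$ is invariant under the stabilizer of $x$, and has total mass at most $hr\delta$. In particular, by Lemma \ref{angle},
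$$I_{F_o}(U)\leq Ce^{-hs/2}r\delta .$$
If $x\in D^+$ and $u\notin U$, then (\ref{hyp}) gives $(x|u)<s/2+\kappa$, because $s$ is large. By (\ref{flip}), $(o|u)_x>|x|-s/2-\kappa$. Lemma \ref{angle}, with $x$ as the origin, therefore gives
$$I_{F_x}(U^c)\leq Ce^{-h(|x|-s/2)}r\delta .$$
Integrating over $D^+$, and using Lemma \ref{basic}(ii) and (\ref{layer}), we get
$$I_f(U^c)\leq Cr^2e^{-hs/2}\delta=Cr^{-1/2}\delta .$$
Lemma \ref{force} now shows that $\py(F_o\cap\{f\geq1\})\leq\delta/10+Cr^{-1/2}\delta\leq\delta/2$, which proves (\ref{most}).

Next, define $f_\pm$ as in Lemma \ref{key}. We claim that $f_\pm\leq C$. Again it suffices to treat $f_+$. Suppose that $gE_+$ and $g'E_+$ both occur, with $g,g'\in\G_+$, and write $x=go$ and $x'=g'o$. Choose $a\in A\cap B(x',1)$. Both $x$ and $x'$ lie in $Q(v_+,s')$, so $d(x,x')\leq2(t-s')+1$, and hence $|g^{-1}a|=d(x,a)\leq R$. If $d(x,x')\geq2s+2$, then
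$$(g^{-1}a|g^{-1}o)=(a|o)_x\geq(x'|o)_x-1\geq\frac{d(x,x')-3}2\geq s-\tfrac12 .$$
Also $(g^{-1}o|v)\geq s-\frac12$, by the definition of $\G_+$. So (\ref{hyp}) gives $g^{-1}a\in D$, which contradicts the occurrence of $gE_+$.

Thus $d(x,x')<2s+2$, and consequently $(x|x')\geq t-s-2$. For fixed $x$, the points $x'$ with this property and with $t-1\leq|x'|\leq t$ have volume at most $Ce^{hs}$, by Lemma \ref{angle}. By (\ref{haar}), the corresponding elements $g'\in\G_+$ have measure at most $C\theta(s)e^{hs}\leq C$. This proves the claim.

Finally, if $f_+$ and $f_-$ were both positive, then $A$ and $A'$ would both meet $B(o,t+1)$, whose diameter is less than $r$. So $f_+f_-=0$. By Lemma \ref{key} and (\ref{most}),
$$(\delta/2)^2e^{hr}\leq Ce^{h(2s+s')}\,r\delta .$$
This says that $r^{20}\leq Cr^{19}$, which is false for large $r$.
\end{pfof}

\section{Stable Matchings}\label{secstable}

Given a partial matching of compatible points, let $X_x$ be the distance from $x$ to its partner, with $X_x=\infty$ if there is none. The matching is {\dof stable} if no compatible pair $x,y$ has $d(x,y)<\min\{X_x,X_y\}$. A {\dof descending chain} is an infinite sequence of distinct points whose consecutive distances strictly decrease. The next lemma is known in $\mathbb{R}^d$ \cite{hp,hpps}; we include the short proof, which does not involve the geometry.

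\begin{lemma}\label{unique}
Consider a locally finite set with distinct pairwise distances and no descending chain. In either model, the iterative procedure produces a stable partial matching, and there is no other.
\end{lemma}

\begin{pf}
Suppose that two compatible points are never matched. Start at one of them, and move repeatedly to the closest compatible point which is never matched. Since there is no descending chain, we reach two such points which choose each other. Only finitely many compatible points are closer to either of them, and all are removed by some finite stage. The two points are then matched, a contradiction.

So in any compatible pair $x,y$, at least one point is eventually matched. If $x$ is matched no later than $y$, then $X_x\leq d(x,y)$. This proves stability.

Suppose there are two different stable matchings, with lengths $X$ and $X'$. Since distances are distinct, we may assume $X_x<X'_x$ for some $x$. Let $y$ be the partner of $x$ in the first matching. Stability of the second gives $X'_y<d(x,y)=X_y$. Repeating the argument from $y$ with the matchings interchanged, and continuing, we obtain an alternating path which is a descending chain.
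\end{pf}

The lemma applies almost surely to $M$, with or without an added point at $o$. Indeed, spheres have zero volume, and the expected number of paths with $k$ steps from a given point, whose step lengths decrease and are less than $R$, is $(\lambda V(R))^k/k!$.

The stable matching of $M$ is almost surely perfect. With one color, at most one point is unmatched, so by invariance none is. With two colors, the existence of unmatched red points has probability $0$ or $1$ by ergodicity. It has the same probability as the existence of unmatched blue points, and the two events are disjoint. Hence in both models $\py^*(X=\infty)=0$.

\begin{pfof}{Theorem \ref{stable}}
In this proof constants may depend on $\lambda$, and for (i) and (ii) we may assume that $r$ is large. The set $\{x\in M:X_x>r\}$ is a Poisson factor of intensity $\lambda\py^*(X>r)$. By stability, it contains no compatible pair at distance $r$ or less. So (i) follows from Theorem \ref{pack}(i).

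For (ii), let $A$ and $A'$ be the red and the blue points of this set. They have the same law, so Theorem \ref{two} gives $\py(A\cap B(o,1)\neq\emptyset)\leq r^{20}e^{-hr}$. Let $Y$ be the number of points of $M$ in $B(o,1)$. Then
$$\tfrac12\lambda V(1)\,\py^*(X>r)=\ey|A\cap B(o,1)|\leq r^{21}e^{-hr}+\ey[Y;Y>r].$$
The last term decays faster than any exponential, since $Y$ is Poisson. This proves (ii).

For (iii), let $N$ be the number of points $y\in M$ with $d(o,y)<X_y$, counting only blue points in the two-color model. Then $\ey N$ is a positive constant times $\ey^*V(X)$. Suppose that this is finite, so that $N<\infty$ almost surely. Delete these $N$ points and their partners. The rest of the matching is stable, so by Lemma \ref{unique} it is the stable matching of the reduced configuration. That configuration has $N=0$.

It follows that $\py(N=0)>0$. For otherwise the multivariate Mecke equation would show that, for each $k$, the expected number of $k$-point subsets of $M$ whose deletion leaves a configuration with $N=0$ is zero.

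On the event $N=0$, add a point at $o$ (a red one, in the two-color model) and leave it unmatched. The matching remains stable, so by Lemma \ref{unique} we have $\py^*(X=\infty)>0$, a contradiction. Thus $\ey^*V(X)=\infty$, which is (iii). The last assertion of the theorem follows from (i)--(iii).
\end{pfof}

\section{Open Problems}

\begin{itemize}
\item
Does $\lambda V(r)\,\py^*(X>r)$ converge to $1$ in the one-color model, as the mean-field calculation suggests? By Theorem \ref{pack}(ii), the factor $r$ in Theorem \ref{stable}(i) cannot be removed by an argument which uses only separation. We also do not know whether $\py^*(X>r)\geq e^{-hr-o(r)}$ for all large $r$.
\item
Can $r^{20}$ be replaced by $Cr$ in Theorem \ref{two}? Does the optimal intensity in Theorem \ref{pack}, divided by $r/V(r)$, have a limit?
\item
Do the same exponents hold in symmetric spaces of higher rank, or in the product of two hyperbolic planes? Our proof relies on the fact that all geodesics between the two sectors pass near a single point.
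\end{itemize}

\end{document}
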